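\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbf P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fo}{\mathfrak o}
\newcommand{\BB}{\mathsf{BB}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
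\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Area-tilted SOS in a wedge: a short proof]{A short proof of the limit law
of $(1+1)$D SOS with an area tilt in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembo, Lubetzky and Zeitouni recently found the limit law of $K$ ordered
$(1+1)$D Solid-On-Solid curves with geometric area tilts above a wedge. It
consists of independent Brownian bridges where the curves have left the floor,
and of independent Geometrically-Area-Tilted Ensembles (Brownian
\textsc{gate}s) where they follow it. We give a short proof of their theorem.
A single resampling inequality bounds an exponential moment of each curve at
scale $N^{1/3}$, up to and including the point where it leaves the floor. Both
limits then follow by stochastic comparison. The proof uses no previous result
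on area-tilted random walks or on walks conditioned to stay positive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $(1+1)$D Solid-On-Solid (\textsc{sos}) curve is an integer-valued function
$\varphi$ on an interval of $\Z$, weighted by
$\exp(-\beta\sum_t|\varphi(t+1)-\varphi(t)|)$. Dembo, Lubetzky and
Zeitouni~\cite{DLZ26} studied $K$ ordered curves of this kind above the wedge
$|t|-N$, each penalized by the area below it. We describe their model through
the heights $\phi_k(t)=\varphi_k(t)-(|t|-N)$ above the wedge.

Fix $K\ge1$, $\beta>0$, $\fh>0$ and $\lambda>1$. Write $h_k=\fh\lambda^{k-1}$,
and $\sgn(t)=|t+1|-|t|$ for $t\in\Z$. The configurations are the integer arrays
with
\[
\phi_1(t)\ge\cdots\ge\phi_K(t)\ge0\quad(|t|<N),\qquad
\phi_k(t)=0\quad(|t|\ge N),
\]
and their law, which is symmetric under $t\mapsto-t$, is
\begin{equation}\label{eq:model}
\mu_{N,K}(\underline\phi)\propto
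\exp\bigg(-\sum_{k=1}^K\sum_{t=-N}^{N-1}
\Big[\beta\big|\phi_k(t+1)-\phi_k(t)+\sgn(t)\big|
+\frac{h_k}{N}\phi_k(t)\Big]\bigg).
\end{equation}
All discrete paths are interpolated linearly.

One of the two limit objects is the following ensemble of Caputo, Ioffe and
Wachtel~\cite{CIW19b}.

\begin{definition}\label{def:gate}
Let $\fa>0$ and $\A_d=\{x\in\R^d:x_1>\cdots>x_d>0\}$. For $x\in\A_d$, let
$\bP_T^x$ be the law of $d$ independent standard Brownian bridges from $x$ to
$x$ on $[-T,T]$, reweighted by
\begin{equation}\label{eq:B-weight}
\one\{X(u)\in\A_d\text{ for all }u\}\,
\exp\Big(-\fa\sum_{i=1}^d\lambda^{i-1}\int X_i(u)\dd u\Big).
\end{equation}
The law with zero boundary values is
$\bP_T^0=\lim_{\varepsilon\downarrow0}\bP_T^{\varepsilon x}$, which does not
depend on $x$. The Brownian \textsc{gate} is the law
$\mu^{\fo}_{\lambda,\fa,d}=\lim_{T\to\infty}\bP_T^0$ on $C(\R,\R^d)$. Both are
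weak limits, for uniform convergence on compact sets.
\end{definition}

The other limit is expressed through
\[
\Lambda(\theta)=2\log(1-e^{-\beta})-\log(1-e^{\theta-\beta})
-\log(1-e^{-\theta-\beta}),\qquad|\theta|<\beta .
\]
The solution of $\Lambda'(\theta)=1$ is $\theta_\star=\log\cosh\beta$. Put
\[
\sigma^2=\Lambda''(\theta_\star),\qquad \alpha_0=1,\qquad
\alpha_k=\theta_\star/h_k,\qquad \fa_k=\sigma h_k\qquad(1\le k\le K).
\]
For $|u|\le1$, let $v_\star(u)=(1+\Lambda'(\theta_\star u))/\theta_\star$ and
\begin{equation}\label{eq:shape}
\phi_k^\star(u)=\int_{|u|}^1\big[1-\Lambda'(h_ks\wedge\theta_\star)\big]\dd s .
\end{equation}
When $\fh>\theta_\star$, this function vanishes for $|u|\ge\alpha_k$, and
otherwise equals
$\alpha_k-|u|+(\Lambda(h_ku)-\Lambda(\theta_\star))/h_k$.

\begin{theorem}\label{thm:main}
Let $\fh>\theta_\star$, let $\underline\phi$ have law $\mu_{N,K}$, and let
$N\to\infty$.
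\begin{enumerate}[(a),leftmargin=*]
\item The processes
\[
\widehat\phi_k(u)=\frac{\phi_k(Nu)-N\phi_k^\star(u)}{\sqrt{\alpha_kN}},
\qquad1\le k\le K,
\]
converge jointly in law in $C([-1,1],\R^K)$ to $(\BB_1,\dots,\BB_K)$. Here
$\BB_k(u)=0$ for $|u|\ge\alpha_k$ and, for independent standard Brownian
motions $W_k$,
\[
\BB_k(u)=W_k\big(v_\star(u/\alpha_k)\big)
-\frac{v_\star(u/\alpha_k)}{v_\star(1)}W_k\big(v_\star(1)\big),
\qquad|u|\le\alpha_k .
\]
\item Let $\omega_N\to\infty$. For each $r\in\{\pm1,\dots,\pm K\}$, let
$t_N^{(r)}$ be a deterministic sequence with
\[
\alpha_{|r|}N^{1/3}+\omega_N\le\sgn(r)\,t_N^{(r)}
\le\alpha_{|r|-1}N^{1/3}-\omega_N .
\]
Then the $2K$ processes
\[
\Psi_N^{(r)}(u)=\frac1{\sigma N^{1/3}}
\Big(\phi_k\big(N^{2/3}(t_N^{(r)}+u)\big)\Big)_{k=|r|}^K
\]
converge jointly in law, uniformly on compact sets, to independent Brownian
\textsc{gate}s with laws $\mu^{\fo}_{\lambda,\fa_{|r|},K+1-|r|}$.
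\end{enumerate}
\end{theorem}

The case $\omega_N=2N^\epsilon$ with $0<\epsilon<\frac1{12}$ is the main theorem
of~\cite{DLZ26}. Allowing any $\omega_N\to\infty$ takes no extra work.

\begin{remark}\label{rem:joint}
As observed in~\cite{DLZ26}, the limits in (a) and (b) also hold jointly and
are independent. We recover this at the end of Section~\ref{sec:gate}.
\end{remark}

\subsection{Motivation and related works}

The level lines of the low temperature $(2+1)$D \textsc{sos} surface above a
floor follow the sides of the box and detach from them near the
corners~\cite{CLMST16}. Along the sides, their fluctuation scale $N^{1/3}$ and
correlation length $N^{2/3}$ were recently established in~\cite{CHKS26}. The
effective model there is an area-tilted ensemble above a flat floor. Its
Brownian version is studied in~\cite{CIW19a,CIW19b,DLZ24,CG23}, and its random
walk version in~\cite{ISV15} for one curve and in~\cite{Serio23,HKS25} for
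several. The wedge models a corner, including the points of detachment. For a
single Ising interface, the fluctuations near such points are the subject of
conjectures in~\cite{OSV24}.

The only earlier proof of the theorem that we know of is the original
one~\cite{DLZ26}. It cuts the system into left, middle and right parts and
shows that they decouple. This requires a tail bound for an area-tilted walk
with a free end, obtained from a transfer operator and the coupling
of~\cite{ISV15}. A multiscale iteration of estimates from~\cite{HKS25} then
gives tightness at scale $N^{1/3}$, and part (b) is deduced from an adaptation
of the convergence and mixing theorems of~\cite{Serio23}. Here the height
estimates are replaced by Proposition~\ref{prop:moment}. We need no separate
decoupling step and no mixing estimate for the discrete model.

The new ingredient is the proof of that proposition, namely the comparison
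profiles~\eqref{eq:profiles} and the recursion~\eqref{eq:recursion} that they
yield. The supporting tools are known, and we include their short proofs.
\begin{itemize}[leftmargin=*]
\item Trading an area tilt for time-dependent step laws is classical,
see~\cite{DH96}, and is also the first step of~\cite{DLZ26}.
\item Gibbs resampling combined with monotonicity is the method
of~\cite{CH14}. Raising floors and boundary values in order to bound
area-tilted curves is standard in~\cite{CIW19a,CG23,HKS25}. Our profiles are in
the spirit of the comparisons with Wulff shapes in~\cite{SS96,CLMST16}.
\item Identifying the limit of a level line by matching stochastic bounds is
also the strategy of~\cite{CL25}.
\item The spectral argument in Lemma~\ref{lem:forget} is that
of~\cite[Sec.~2.1]{DLZ24}.
\end{itemize}

\subsection{Proof outline}

Without its constraints, an area-tilted curve is a random walk bridge with an
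explicit mean (Section~\ref{sec:free}). Every estimate below comes from
comparing $\underline\phi$ with independent bridges of this kind, using the
tools of Section~\ref{sec:tools}.

In Section~\ref{sec:moment} we bound $\phi_k(x)$ for $x\ge\alpha_kN$. We
resample the curves $k,\dots,K$ on $[-x-\ell,x+\ell]$, where $\ell$ is a large
multiple of $N^{2/3}$. This interval contains the whole curved part, so the
point $\alpha_kN$ needs no special treatment. After we raise the boundary
values and weaken the tilts, independent bridges satisfy all the constraints
with probability at least $\frac12$. They also descend by a large multiple of
$N^{1/3}$ between $x+\ell$ and $x$. Hence $\E\exp(N^{-1/3}\phi_k(x))$ is at
most a constant plus half of the same quantity at $x+\ell$, and so it is
bounded.

Section~\ref{sec:proof} deduces the theorem. For (a), we condition on the flat
parts of the curves. These have height $o(\sqrt N)$, so the remaining parts lie
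stochastically between independent bridges and a negligible shift of them. For
(b), we condition outside windows of length $2TN^{2/3}$. The boundary values
are tight at scale $N^{1/3}$, so we may let $N\to\infty$ first and leave the
limit $T\to\infty$ to the Brownian model.

Throughout, $N$ is large, and $c,C,C_0,C_1$ are positive constants that depend
only on $\beta,\fh,\lambda,K$. We write $a_k=\lceil\alpha_kN\rceil$.

\section{Change of measure and free bridges}\label{sec:free}

For $|\theta|<\beta$, let $\P_\theta$ be the law on $\Z$ with
$\P_\theta(j)\propto e^{-\beta|j|+\theta j}$. It has mean $\Lambda'(\theta)$ and
variance $\Lambda''(\theta)=2\sum_{j\ge1}je^{-\beta j}\cosh(j\theta)$, which is
positive and increasing in $|\theta|$. Set
\[
\bar\theta=\tfrac12(\theta_\star+\beta),\qquad
V=\Lambda''\big(\tfrac12(\bar\theta+\beta)\big).
\]
The next lemma contains all that we need about random walks. Part (ii) is
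standard; compare \cite{Liggett68} and \cite[Sec.~5.1]{DLZ26}.

\begin{lemma}\label{lem:bridge}
Let $\xi_t\sim\P_{\theta_t}$, $-n\le t<n$, be independent, with
$|\theta_t|\le\bar\theta$ and $\sum_t\Lambda'(\theta_t)\in\Z$. Let $Z$ be the
walk $\Sigma(t)=\sum_{s=-n}^{t-1}(\xi_s-\Lambda'(\theta_s))$ conditioned on
$\Sigma(n)=0$.
\begin{enumerate}[(i),leftmargin=*]
\item There is $C_0$ such that $\E e^R\le C_0$ whenever $n,N\ge C_0$, where
\begin{equation}\label{eq:R}
R=\max_{|t|\le n}\big\{N^{-1/3}|Z(t)|-VN^{-2/3}(n-|t|)\big\}.
\end{equation}
\item Suppose that $n\to\infty$ and $\max_t|\theta_t-\gamma(t/n)|\to0$ for a
continuous function $\gamma$. Let $v(u)=\int_{-1}^u\Lambda''(\gamma(s))\dd s$
and let $W$ be a standard Brownian motion. Then, in $C([-1,1])$,
\[
n^{-1/2}Z(nu)\Rightarrow W(v(u))-\frac{v(u)}{v(1)}W(v(1)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_v$ be the centered Gaussian density of variance $v$. Uniformly in
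$|\theta|\le\bar\theta$, the law $\P_\theta$ has a bounded third absolute moment
and gives mass at least $c$ to both $0$ and $1$. In particular, its
characteristic function has modulus at most $e^{-cu^2}$ on $[-\pi,\pi]$.
Fourier inversion, Lyapunov's central limit theorem and dominated convergence
therefore give the usual local limit theorem (cf.~\cite[Ch.~VII]{Petrov}): if
$\zeta$ is a sum of $j$ of the $\xi_t$ then, uniformly in the parameters,
\begin{equation}\label{eq:llt}
\sup_{z\in\Z}\big|\P(\zeta=z)-p_{\Var\zeta}(z-\E\zeta)\big|=o(j^{-1/2}).
\end{equation}
On $[-n,t_0]$, the law of $Z$ has density $q(\Sigma(t_0))$ with respect to that
of $\Sigma$, where
\[
q(z)=\frac{\P(\Sigma(n)-\Sigma(t_0)=-z)}{\P(\Sigma(n)=0)} .
\]
Note also that $Z(-\,\cdot)$ is a bridge of the same type, with parameters
$-\theta_{-t-1}$.

(i) For $t_0=0$ we have $q\le C$ by \eqref{eq:llt}. By Taylor's theorem and the
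choice of $V$, the two processes
$\exp(2[\pm N^{-1/3}\Sigma(t)-VN^{-2/3}(n+t)])$ are supermartingales, and they
start at $1$. By the maximal inequality, the maximum in \eqref{eq:R} over
$t\le0$ exceeds $y$ with probability at most $2Ce^{-2y}$. Time reversal gives
the same for $t\ge0$. Thus $\P(R>y)\le4Ce^{-2y}$.

(ii) Fix $u\in[0,1)$ and take $t_0=\lceil un\rceil$. By \eqref{eq:llt},
\[
q(z)=p_{v(1)-v(u)}(z/\sqrt n)\big/p_{v(1)}(0)+o(1),
\]
uniformly over the possible values $z$ of $\Sigma(t_0)$. This bounded
continuous function of $z/\sqrt n$ is the density of the claimed limit with
respect to $W\circ v$ on $[-1,u]$. The invariance principle for triangular
arrays~\cite{Prokhorov} gives $n^{-1/2}\Sigma(n\,\cdot)\Rightarrow W\circ v$, so
the claim holds on $[-1,u]$ for each $u<1$. Time reversal gives tightness on
$[0,1]$, which completes the proof.
\end{proof}

\begin{definition}\label{def:free}
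A \emph{profile} on $[-n,n]$ is an odd function $\vartheta$ with
$|\vartheta|\le\bar\theta$. Its \emph{free bridge} is $S=m+Z$, where $Z$ is as
in Lemma~\ref{lem:bridge} with $\theta_t=\vartheta(t+\frac12)$, and
\begin{equation}\label{eq:mean}
m(t)=\sum_{s=|t|}^{n-1}\big[1-\Lambda'(\vartheta(s+\tfrac12))\big].
\end{equation}
\end{definition}

\begin{lemma}\label{lem:tilt}
The free bridge is an integer path with $S(\pm n)=0$. With
$b(t)=\vartheta(t+\frac12)-\vartheta(t-\frac12)$, its law is proportional to
\[
\exp\Big(-\beta\sum_{t=-n}^{n-1}|S(t+1)-S(t)+\sgn(t)|
-\sum_{|t|<n}b(t)S(t)\Big).
\]
\end{lemma}

\begin{proof}
Since $\vartheta$ and $\Lambda'$ are odd, we have $\sum_t\Lambda'(\theta_t)=0$
and $m(t+1)-m(t)=\Lambda'(\theta_t)-\sgn(t)$. Hence
$S(t+1)-S(t)=\xi_t-\sgn(t)$. Summation by parts gives
$\sum_t\theta_t\xi_t=\sum_t\theta_t\sgn(t)-\sum_{|t|<n}b(t)S(t)$, and the first
sum on the right is a constant.
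\end{proof}

\section{Tools: stochastic ordering and Brownian boundary values}\label{sec:tools}

Let $\cD\subset\{1,\dots,K\}\times\Z$ be finite. The \emph{ensemble} on $\cD$
with floor $f$, ceiling $g\le\infty$ and tilt $b\ge0$, all functions on $\cD$,
is the probability measure on $\Z^{\cD}$ proportional to
\begin{multline*}
\pi(\phi)=\one\{f\le\phi\le g\}\prod\one\{\phi_k(t)\ge\phi_{k+1}(t)\}\\
\times\exp\Big(-\beta\sum|\phi_k(t+1)-\phi_k(t)+\sgn(t)|
-\sum b_k(t)\phi_k(t)\Big).
\end{multline*}
The product and the sums run over the terms whose sites all lie in $\cD$. Call
$(k,t)\in\cD$ an \emph{endpoint} if $(k,t-1)$ or $(k,t+1)$ is not in $\cD$. At
endpoints we always take $b=0$ and $f=g$, and call this common value the
\emph{boundary value}. When we specify a floor, ceiling or tilt, we refer to
the other sites. Adding an integer to $f$ and $g$ shifts the ensemble by that
integer.

Let $\cF_{\cD}$ be generated by the heights outside $\cD$ and at its endpoints.
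By \eqref{eq:model}, the law of $\underline\phi$ on $\cD$ given $\cF_{\cD}$ is
an ensemble with tilts $h_k/N$. The neighboring curves outside $\cD$ act as
floors and ceilings, and $f=g=0$ where $|t|\ge N$.

The following is a case of Holley's inequality~\cite{Holley}. Versions of it
appear in \cite[Lem.~3.2]{HKS25} and \cite[Sec.~3]{DLZ26}.

\begin{lemma}\label{lem:mono}
If two ensembles on $\cD$ satisfy $f\le f'$, $g\le g'$ and $b\ge b'$, then
$\E F\le\E'F$ for every increasing $F\ge0$.
\end{lemma}

\begin{proof}
The weights satisfy
$\pi(\phi)\pi'(\phi')\le\pi(\phi\wedge\phi')\pi'(\phi\vee\phi')$. This is
immediate for the indicators. It follows from the convexity of $|\cdot|$ for
the gradient terms, and from $b\ge b'$ for the tilts.

The four functions theorem~\cite{AD78} states that nonnegative functions on a
finite distributive lattice with
$\rho_1(x)\rho_2(y)\le\rho_3(x\wedge y)\rho_4(x\vee y)$ for all $x,y$ satisfy
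$\sum\rho_1\sum\rho_2\le\sum\rho_3\sum\rho_4$. Apply it to
$(F\pi,\pi',\pi,F\pi')$ on boxes increasing to $\Z^{\cD}$.
\end{proof}

Stochastic bounds identify weak limits, by the next lemma. For a compact
interval $I$, equip $C(I,\R^d)$ with the supremum norm over times and
coordinates, and with the pointwise order. A \emph{test function} is an
increasing Lipschitz map $F:C(I,\R^d)\to[0,1]$.

\begin{lemma}\label{lem:test}
If $\E F(X_N)\to\E F(X)$ for all test functions $F$, then $X_N\Rightarrow X$.
\end{lemma}

\begin{proof}
The span of the test functions consists of all differences of bounded
increasing Lipschitz functions. It is closed under minima, hence also under
maxima, because
\[
(F_1-F_2)\wedge(F_3-F_4)=(F_1+F_4)\wedge(F_3+F_2)-(F_2+F_4).
\]
So it contains $x\mapsto1\wedge\|x-y\|$, which is the maximum of
$1\wedge\|(x-y)^+\|$ and $1\wedge\|(y-x)^+\|$. Let $G$ be any $1$-Lipschitz
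function with values in $[0,1]$, and let $(y_i)$ be a dense sequence. The
functions $\min_{i\le j}\{G(y_i)+1\wedge\|x-y_i\|\}$ lie in the span and
decrease to $G$ as $j\to\infty$. Hence $\limsup\E G(X_N)\le\E G(X)$. Applying
this also to $1-G$ gives the claim.
\end{proof}

Finally, the Brownian ensemble of Definition~\ref{def:gate} forgets any fixed
boundary value.

\begin{lemma}\label{lem:forget}
For each $x\in\A_d$, we have $\bP_T^x\Rightarrow\mu^{\fo}_{\lambda,\fa,d}$ on
every compact interval as $T\to\infty$ along the integers.
\end{lemma}

\begin{proof}
Let $\cK_t(x,y)$ be the integral of \eqref{eq:B-weight} against the
unnormalized Brownian bridge measure from $x$ to $y$ in time $t$. These kernels
are symmetric and strictly positive on $\A_d\times\A_d$, and they form a
semigroup of bounded operators on $L^2(\A_d)$. Bounding \eqref{eq:B-weight} by
$\exp(-\fa\int X_1)$ gives
\[
\|\cK_1(x,\cdot)\|_2^2=\cK_2(x,x)\le C(\fa)\,e^{-2\fa x_1},
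\]
which is integrable over $\A_d$. Thus $\cK_1=\cK_{1/2}^2$ is a positive
semidefinite Hilbert--Schmidt operator with a strictly positive kernel. By the
Perron--Frobenius theorem \cite[Thm.~XIII.43]{RS78}, the norm $\rho$ of such an
operator is a simple eigenvalue with a positive eigenfunction $\chi$. Hence
$\rho^{-j}\cK_j(x,\cdot)$ converges in $L^2$ to a positive multiple of $\chi$ as
$j\to\infty$.

Fix an integer $\tau\ge1$ and a test function $F$ on $C([-\tau,\tau],\R^d)$.
Define $\cK^F$ like $\cK_{2\tau}$, with the extra factor $F$ in the integral.
With $\kappa_T=\cK_{T-\tau}(x,\cdot)$,
\[
\bP_T^x(F)=\frac{\langle\kappa_T,\cK^F\kappa_T\rangle}
{\langle\kappa_T,\cK_{2\tau}\kappa_T\rangle}\longrightarrow
\nu(F):=\frac{\langle\chi,\cK^F\chi\rangle}{\langle\chi,\cK_{2\tau}\chi\rangle},
\]
and this limit does not depend on $x$.

The Brownian ensembles increase stochastically when their boundary values and
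their floor are raised \cite[Lem.~2.2]{CIW19b}. Adding $x_1$ to all curves of
$\bP_T^{\varepsilon x}$ gives the floor $x_1$ and boundary values above $x$. So
for $0<\varepsilon<1$,
\[
\bP_T^{\varepsilon x}(F)\le\bP_T^x(F)\le\bP_T^{\varepsilon x}(F)+x_1\Lip(F).
\]
Letting $\varepsilon\to0$ and then $T\to\infty$ gives
$|\nu(F)-\mu^{\fo}_{\lambda,\fa,d}(F)|\le x_1\Lip(F)$. The left side does not
depend on $x$, so it vanishes. Now apply Lemma~\ref{lem:test}.
\end{proof}

\section{Curves up to separation}\label{sec:moment}

\begin{proposition}\label{prop:moment}
There is $C_1$ such that, for all large $N$, all $1\le k\le K$ and all integers
$x$ with $|x|\ge a_k$,
\[
U_k(x):=\E\exp\big(N^{-1/3}\phi_k(x)\big)\le C_1 .
\]
\end{proposition}

\begin{proof}
Let $\ell=\lceil TN^{2/3}\rceil$, for a constant $T\ge1$ chosen below. We show
that
\begin{equation}\label{eq:recursion}
U_k(x)\le\tfrac12U_k(x+\ell)+\tfrac12C_1\qquad(a_k\le x<N)
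\end{equation}
for some $C_1\ge1$. Since $U_k$ is even and equals $1$ for $x\ge N$, the
proposition follows by downward induction on $x$. Fix $k$ and $x$, and let
$n=x+\ell$.

\smallskip\noindent\textbf{I. The profiles.}
Let $D=4V/\Lambda''(0)$. For $k\le j\le K+1$, define an odd function on
$[-n,n]$ by
\begin{equation}\label{eq:profiles}
\vartheta_j(s)=\min\Big\{\frac{h_js}N,\
\theta_\star+\frac{\fh\,(s-x)^+}N-\frac{D(K+1-j)}{N^{1/3}}\Big\},
\qquad0\le s\le n .
\end{equation}
For $N$ large in terms of $T$, the second entry lies in $(0,\bar\theta]$. So
$\vartheta_j$ is a profile, and it is $(h_j/N)$-Lipschitz. We claim that the
corresponding functions $m_j$ of \eqref{eq:mean} satisfy, for $k\le j\le K$ and
$|t|\le n$,
\begin{align}
m_j(t)-m_{j+1}(t)&\ge2VN^{-1/3}(n-|t|),\label{eq:gap}\\
m_{K+1}(t)&\ge-w_0,\qquad w_0:=\lceil V\fh\ell^2/N\rceil,\label{eq:depth}\\
m_k(x)&\le\sigma^2\Big(\frac{DK\ell}{N^{1/3}}-\frac{\fh\ell^2}{2N}\Big)
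\le(CT-cT^2)N^{1/3}.\label{eq:drop}
\end{align}

For \eqref{eq:gap}, note that on $[0,n]$,
\[
\vartheta_{j+1}(s)-\vartheta_j(s)\ge\min\{(h_{j+1}-h_j)s/N,\ DN^{-1/3}\}\ge0 .
\]
As $n\ge\alpha_KN$, this minimum equals $DN^{-1/3}$ when $s\ge n/2$. That covers
at least half of the $n-|t|$ points at which \eqref{eq:mean} evaluates the
profiles. Each such point contributes at least
$\Lambda''(0)DN^{-1/3}=4VN^{-1/3}$ to the difference.

For \eqref{eq:depth}, use
$1-\Lambda'(\vartheta_{K+1}(s))\ge-V\fh(s-x)^+/N$.

For \eqref{eq:drop}, note that $h_kx/N\ge\theta_\star$ and $h_k\ge\fh$, so
$\vartheta_k(s)$ is the second entry of \eqref{eq:profiles} for $s\ge x$. Then
use $1-\Lambda'(\theta)\le\sigma^2(\theta_\star-\theta)$, which holds because
$\Lambda'$ is convex on $[0,\beta)$.

\smallskip\noindent\textbf{II. The free bridges are ordered with probability at
least $\frac12$.}
For $k\le j\le K$, let $S_j=m_j+Z_j$ be independent free bridges with profiles
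$\vartheta_j$, and let $R_j$ be as in \eqref{eq:R}. Put $M=\log(2KC_0)$. By
Lemma~\ref{lem:bridge}(i), with probability at least $\frac12$ we have
$R_j\le M$ for all $j$, that is,
\begin{equation}\label{eq:envelope}
|Z_j(t)|\le VN^{-1/3}(n-|t|)+MN^{1/3}\qquad\text{for all }j,t .
\end{equation}
Given an integer $w\ge w_0$, set
\[
Y_j=w+(K+1-j)\lceil2MN^{1/3}\rceil+S_j\qquad(k\le j\le K).
\]
By \eqref{eq:gap} and \eqref{eq:depth}, the event \eqref{eq:envelope} implies
$Y_k\ge\cdots\ge Y_K\ge w+m_{K+1}\ge0$ on $[-n,n]$. So the event
$A=\{Y_k\ge\cdots\ge Y_K\ge0\}$ has probability at least $\frac12$.

Also, $N^{-1/3}Z_k(x)\le R_k+V(T+1)$ by \eqref{eq:R}. Together with
\eqref{eq:drop}, this gives
\begin{equation}\label{eq:quarter}
\E\big[e^{N^{-1/3}Y_k(x)}\bigm|A\big]\le2\,\E e^{N^{-1/3}Y_k(x)}
\le Ce^{CT-cT^2}e^{N^{-1/3}w}\le\tfrac14e^{N^{-1/3}w}.
\end{equation}
Here $c$ and $C$ do not depend on $T$, and we fix $T$ so large that the last
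inequality holds.

\smallskip\noindent\textbf{III. Resampling.}
Let $\cD=\{k,\dots,K\}\times\{-n,\dots,n\}$. Condition $\underline\phi$ on
$\cF_{\cD}$, and take
\[
w=\max\{\phi_k(-n),\phi_k(n),w_0\}.
\]
The conditional law is an ensemble on $\cD$ with floor $0$, some ceiling, tilts
$h_j/N$, and boundary values at most $w$. By Lemma~\ref{lem:tilt} and the
Lipschitz bound on $\vartheta_j$, the law of $(Y_j)$ given $A$ is an ensemble on
$\cD$ with floor $0$, no ceiling, tilts at most $h_j/N$, and boundary values at
least $w$. Lemma~\ref{lem:mono} and \eqref{eq:quarter} therefore give
\[
\E\big[e^{N^{-1/3}\phi_k(x)}\bigm|\cF_{\cD}\big]
\le\tfrac14\big(e^{N^{-1/3}\phi_k(-n)}+e^{N^{-1/3}\phi_k(n)}
+e^{N^{-1/3}w_0}\big).
\]
Taking expectations proves \eqref{eq:recursion} with
$C_1=\exp(V\fh(T+1)^2+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Brownian bridges along the curved parts}\label{sec:bb}

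For $1\le k\le K$, now let $S_k=m_k+Z_k$ be independent free bridges on
$[-a_k,a_k]$ with profiles $s\mapsto h_ks/N$, extended by zero to $\Z$. Let
$R_k$ be as in \eqref{eq:R}. By Lemma~\ref{lem:tilt}, the tilt of $S_k$ is
exactly $h_k/N$. Comparing the Riemann sum \eqref{eq:mean} with
\eqref{eq:shape} gives $m_k(t)=N\phi_k^\star(t/N)+O(1)$, uniformly in $t$. So
Lemma~\ref{lem:bridge}(ii), with $\gamma(u)=\theta_\star u$ and hence
$v=v_\star$, shows that part (a) holds with $\underline S$ in place of
$\underline\phi$.

We next check that these bridges nearly satisfy the constraints. For
$|t|\le a_k$, write $\Delta=N^{-2/3}(a_k-|t|)$. By \eqref{eq:shape} we have
$\phi_k^\star(u)\ge c(\alpha_k-|u|)^2$ for $|u|\le\alpha_k$. Therefore
\begin{equation}\label{eq:lift}
N^{-1/3}S_k(t)\ge c\Delta^2-V\Delta-R_k-1\ge\Delta-R_k-C .
\end{equation}
Moreover, $|S_k(t)-N\phi_k^\star(t/N)|\le CN^{2/3}+R_kN^{1/3}$, and
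$\phi_k^\star-\phi_{k+1}^\star$ is continuous and positive on
$(-\alpha_k,\alpha_k)$. The $R_k$ are tight. Hence, with
$H=\lceil N^{2/5}\rceil$, the event
\[
G=\{S_k\ge-H\text{ for all }k\}\cap
\{S_k\ge S_{k+1}\text{ on }[-a_{k+1},a_{k+1}]\text{ for all }k<K\}
\]
has probability tending to $1$. The same is true of
\[
E=\{\phi_k(t)\le H\text{ for all }k\text{ and all }|t|\ge a_k\},
\]
since $\P(E^c)\le2KNC_1\exp(-N^{1/15})$ by Proposition~\ref{prop:moment}.

Let $\cD=\{(k,t):|t|\le a_k\}$, so that $E\in\cF_{\cD}$. On $E$, the law of
$\underline\phi$ given $\cF_{\cD}$ is an ensemble on $\cD$ with no ceiling,
whose floor and boundary values lie in $[0,H]$. The law of $\underline S$ given
$G$ is the ensemble with the same tilts, no ceiling, floor $-H$ and boundary
values $0$. Its shift by $2H$ has floor $H$ and boundary values $2H$. Outside
$\cD$ we have $\underline S=0$ and, on $E$, also $0\le\underline\phi\le H$. So
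for any increasing $F$ with values in $[0,1]$, Lemma~\ref{lem:mono} gives, on
$E$,
\[
\E[F(\underline S)\mid G]\le\E[F(\underline\phi)\mid\cF_{\cD}]
\le\E[F(\underline S+2H)\mid G].
\]
Consequently, uniformly over such $F$,
\begin{equation}\label{eq:sandwich}
\E F(\underline S)-o(1)\le\E F(\underline\phi)\le\E F(\underline S+2H)+o(1).
\end{equation}
Apply this to test functions of the centered and rescaled curves. Since
$H=o(\sqrt N)$, the two bounds have the same limit, and Lemma~\ref{lem:test}
yields part (a). \qed

\subsection{The Brownian \texorpdfstring{\textsc{gate}}{GATE} along the flat
parts}\label{sec:gate}

Fix $\tau>0$. Let $\Psi_N$ be the collection of all $2K$ processes
$\Psi_N^{(r)}$ restricted to $[-\tau,\tau]$, and let $\mu$ be the product of
their claimed limit laws. By Lemma~\ref{lem:test}, it suffices to show that
$\E F(\Psi_N)\to\mu(F)$ for every test function $F$.

Fix an integer $T>\tau$. Let $J_r$ be the integer interval with center
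$\lfloor N^{2/3}t_N^{(r)}\rfloor$ and half-length $\lceil TN^{2/3}\rceil$. For
large $N$,
\begin{equation}\label{eq:windows}
a_{|r|}<|t|\le a_{|r|-1}-\tfrac12\omega_NN^{2/3}\qquad(t\in J_r),
\end{equation}
so no two of these windows overlap or are adjacent. Now set
\[
\cD=\bigcup_r\{|r|,\dots,K\}\times J_r,\qquad
g_N=\lfloor\tfrac14\omega_NN^{1/3}\rfloor .
\]

\smallskip\noindent\textbf{I. Deterministic boundary values.}
For $y>0$, write $y_N=\lceil y\sigma N^{1/3}\rceil$. For $g\in\{g_N,\infty\}$,
let $\Q_N^{y,g}$ be the ensemble on $\cD$ with floor $0$, ceiling $g$, tilts
$h_k/N$, and boundary values $(K+1-k)y_N$ for curve $k$. Let $\nu_T^y$ be the
product over $r$ of the laws $\bP_T^{(dy,\dots,2y,y)}$ with $d=K+1-|r|$ and
$\fa=\fa_{|r|}$. We claim that, for either choice of $g$,
\begin{equation}\label{eq:finite-T}
\Q_N^{y,g}\big(F(\Psi_N)\big)\longrightarrow\nu_T^y(F)\qquad(N\to\infty).
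\end{equation}

Indeed, $\sgn(t)=\sgn(r)$ on $J_r$. So if we drop the tilts and the
constraints, the curves in the windows, minus their boundary values, are
independent bridges as in Lemma~\ref{lem:bridge} with
$\theta_t\equiv\sgn(r)\theta_\star$. After rescaling, they converge to
independent standard Brownian bridges on $[-T,T]$.

Since $\sigma h_k=\fa_{|r|}\lambda^{k-|r|}$, restoring the tilts, the order and
the floor reweights the rescaled curves in each window by \eqref{eq:B-weight},
with $\A_d$ replaced by its closure. This weight is bounded and has positive
mean under the limit law. The minimum of a Brownian bridge has no atoms, so
under that law the weight is almost surely continuous and equal to
\eqref{eq:B-weight}. Finally, the ceiling is respected with probability tending
to $1$, because $g_N/N^{1/3}\to\infty$. This proves \eqref{eq:finite-T}.

\smallskip\noindent\textbf{II. Comparison.}
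Fix $M,\delta>0$. Let $B\in\cF_{\cD}$ be the event that
\begin{itemize}[leftmargin=*]
\item $\phi_{|r|}\le M_N$ at both ends of $J_r$, for every $r$, and
\item $\phi_{|r|-1}\ge g_N$ throughout $J_r$, whenever $|r|\ge2$.
\end{itemize}
By Proposition~\ref{prop:moment}, the first condition fails with probability at
most $4KC_1e^{-\sigma M}$. The second is an increasing event. By
\eqref{eq:lift} and \eqref{eq:windows}, its probability for $\underline S$ tends
to $1$, and by \eqref{eq:sandwich} so does its probability for
$\underline\phi$. Thus $\P(B^c)\le4KC_1e^{-\sigma M}+o(1)$.

On $B$, the law of $\underline\phi$ given $\cF_{\cD}$ is an ensemble on $\cD$
with floor $0$, ceiling at least $g_N$, and boundary values in $[0,M_N]$. By
Lemma~\ref{lem:mono}, it is dominated by $\Q_N^{M,\infty}$. It dominates
$\Q_N^{\delta,g_N}$ shifted down by $K\delta_N$, since that shift makes the
floor and all boundary values nonpositive. By \eqref{eq:finite-T}, uniformly on
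$B$,
\[
\nu_T^\delta(F)-K\delta\Lip(F)-o(1)\le\E[F(\Psi_N)\mid\cF_{\cD}]
\le\nu_T^M(F)+o(1).
\]
It follows that
\begin{multline}\label{eq:final}
\limsup_{N\to\infty}\E\big|\E[F(\Psi_N)\mid\cF_{\cD}]-\mu(F)\big|\\
\le|\nu_T^\delta(F)-\mu(F)|+|\nu_T^M(F)-\mu(F)|
+K\delta\Lip(F)+4KC_1e^{-\sigma M}.
\end{multline}
By Lemma~\ref{lem:forget}, the first two terms on the right vanish as
$T\to\infty$. Letting then $\delta\to0$ and $M\to\infty$ gives
$\E F(\Psi_N)\to\mu(F)$. This proves part (b), including the independence of
the $2K$ limits. \qed

\smallskip
It remains to justify Remark~\ref{rem:joint}. On the event $E$ of
Section~\ref{sec:bb}, replacing the heights in $\cD$ by $0$ changes
$\widehat\phi=(\widehat\phi_k)_k$ by $O(H/\sqrt N)$, and the resulting process
is $\cF_{\cD}$-measurable. So \eqref{eq:final} gives
$\E[F'(\widehat\phi)(F(\Psi_N)-\mu(F))]\to0$ for every bounded Lipschitz $F'$.
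Test functions determine a law, by Lemma~\ref{lem:test}. Hence every limit
point of the tight sequence $(\widehat\phi,\Psi_N)$ has independent components.

\end{document}
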